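\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathcal{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\UU{\mathcal{U}}
\newcommand\cS{\mathcal{S}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand\Hnr{H^3_{\mathrm{nr}}}
\newcommand\Hbar{\overline{H}{}^3_{\mathrm{nr}}}
\newcommand\ol{\overline}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
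\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Odd torsion in the unramified cohomology of universal torsors]
{Odd torsion in the unramified cohomology\\ of universal torsors over
  rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $S$ be a smooth projective geometrically rational surface over a field
  of characteristic zero, and let $\TT$ be a universal torsor over $S$ with a
  rational point. The third unramified cohomology of $\TT$ modulo constants is
  a finite group that obstructs the stable rationality of $\TT$. We prove that
  the primes that can divide its order are exactly $2$ and $3$. The prime $3$
  occurs for an explicit del Pezzo surface of degree $1$ over $\QQ$. Hence
  Cao's theorem that this group is $2$-primary for del Pezzo surfaces of degree
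  at least $2$ does not extend to degree $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A conic with a rational point can be parametrized by a projective line. For
surfaces, the analogous statement is false: a surface that becomes rational
over the algebraic closure and has a rational point need not be stably
rational over its field of definition. The classical obstructions, such as the
Brauer group, come from the Galois action on the Picard lattice.

Colliot-Th\'el\`ene and Sansuc observed that these obstructions disappear on
the universal torsors over the surface. They asked whether every such torsor
with a rational point is rational, or at least stably rational
\cite[\S 2.8]{CTS}. Tschinkel and Zhang proved rationality for quartic del
Pezzo surfaces \cite{TZ}. In general, the answer is negative, as Scavia,
Tschinkel and Zhang have recently shown \cite{STZ}.

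The first cohomological obstruction that can survive on a universal torsor is
its third unramified cohomology modulo constants. Cao proved that this group
is finite \cite{Cao1}, that it vanishes for generalized Ch\^atelet surfaces,
and that it is $2$-primary for del Pezzo surfaces of degree at least $2$
\cite{Cao2}. For conic bundles, it is $2$-primary by a transfer argument, and
it can contain arbitrarily many elements of order $2$
\cite[Theorem~1.1]{STZ}. These results leave open whether it is $2$-primary
for all surfaces; the missing case is that of del Pezzo surfaces of degree
$1$. There, the Galois group acts through the Weyl group of $\mathbf{E}_8$,
whose order is divisible by $3$, $5$ and $7$.

Here we settle this question. It turns out that elements of order $3$ do
exist, already over $\QQ$, while no larger prime ever appears.

\medskip

To be precise, let $k$ be a field of characteristic zero with algebraic
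closure $\ol k$. For a variety $V$ over $k$, we put $\ol V:=V_{\ol k}$. If $V$
is smooth and geometrically integral with $V(k)\ne\emptyset$, we write
\begin{equation*}
  \Hbar(V) := \Hnr(k(V)/k,\QQ/\ZZ(2))\,/\,H^3(k,\QQ/\ZZ(2)).
\end{equation*}
This group is zero if $V$ is stably rational, or just retract rational.

Let $S$ be a smooth projective geometrically rational surface over $k$, and
let $T$ be the $k$-torus with character lattice $\Lambda:=\Pic\ol S$. A
universal torsor is a $T$-torsor $\TT$ over $S$ whose type
$\Lambda\to\Pic\ol S$ is the identity. For each point of $S(k)$, there is up
to isomorphism a unique universal torsor that is trivial over this point
\cite[\S 2]{CTS}. If $S$ is a del Pezzo surface of degree $1$, then a natural
choice is the base point $O$ of its anticanonical pencil.

With this notation, we prove:

\begin{thm}
  Let $\ell$ be a prime.
  \begin{itemize}
  \item[(i)] Assume that $\ell\ge5$. Let $S$ be a smooth projective
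    geometrically rational surface over a field $k$ of characteristic zero,
    and let $\TT$ be a universal torsor over $S$ with $\TT(k)\ne\emptyset$.
    Then $\Hbar(\TT)$ has no element of order $\ell$.
  \item[(ii)] Assume that $\ell\in\{2,3\}$. Over every finitely generated
    extension $k$ of $\QQ$, there is a del Pezzo surface $S$ of degree $1$ and
    Picard rank $1$ such that $\Hbar(\TT)$ has an element of order $\ell$,
    where $\TT$ is the universal torsor that is trivial over $O$.
  \end{itemize}
\end{thm}

For $\ell=3$ and $k=\QQ$, one can take the surface
\begin{equation}\label{eq:example}
  y^2+(2s^3+t^3)\,y = x^3-7t^4x+7t^6
\end{equation}
in the weighted projective space $\PP(1,1,2,3)$. Its torsor $\TT$ therefore
does not become retract rational over any number field of degree prime to $3$.
In the examples of \cite{STZ}, which include del Pezzo surfaces of degrees $2$
and $1$ over $\QQ(s)$, the unramified classes and zero-cycles that are
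exhibited have order $2$. We prove (i) as Theorem~\ref{thm:vanishing}, and
(ii) as Corollary~\ref{cor:fg} of Theorem~\ref{thm:examples}.

Both parts depend on the restriction of Brauer classes to anticanonical
curves. For (ii), we start with a class $\beta\in\Br S$ that vanishes at $O$.
Arithmetic duality provides a class of degree $3$ on the complement of one
anticanonical curve whose residue is $\beta$. It becomes unramified on $\TT$
because $\beta$ dies there. Proposition~\ref{prop:reduction}, which is not
specific to del Pezzo surfaces, allows us to show that it stays nonzero. The
reason is that the reduction of $S$ modulo a suitable prime is a quotient of a
del Pezzo surface of degree $\ell$ and Picard rank $1$, on which every curve
has degree divisible by $\ell$. For (i), the main case is $\ell=5$. We use that
the anticanonical pencil has $12$ singular members, counted with multiplicity,
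and that $12$ is prime to $5$.

The idea of constructing unramified classes from ramified classes on the base
of a fibration goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. As
in \cite[\S 2]{STZ}, we embed $k$ into $\QQ_p$ and detect a class by its
residue at $p$. The role of the symmetric square of $\Lambda$ in upper bounds
for $\Hbar(\TT)$ was found by Cao \cite{Cao2}. Note that (i) concerns only
cohomology of degree $3$, and that our results do not decide the question of
Colliot-Th\'el\`ene and Sansuc for cubic surfaces.

Section~\ref{sec:torsors} recalls what we need about unramified cohomology and
universal torsors. Section~\ref{sec:degree1} contains the cohomological
computations for del Pezzo surfaces of degree $1$, and
Section~\ref{sec:reduction} deals with the reduction of universal torsors over
$p$-adic fields. The two are combined in Section~\ref{sec:proof}.

\section{Torsors and unramified cohomology}\label{sec:torsors}

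We fix a prime $\ell$ and put $A:=\QQ_\ell/\ZZ_\ell$. Cohomology is \'etale or
Galois cohomology. Let $V$ be a smooth geometrically integral variety over $k$.

\begin{definition}
  A class in $H^3(k(V),A(2))$ is \emph{unramified} if its residue vanishes at
  every discrete valuation of $k(V)$ that is trivial on $k$. A class in
  $H^3(V,A(2))$ is \emph{generically trivial} if its image in $H^3(k(V),A(2))$
  is zero.
\end{definition}

\begin{remark}\label{rem:facts}
  We use the following facts from \cite{BO} and \cite[\S\S 3--4]{CT}.
  \begin{enumerate}
  \item[(a)] The group of unramified classes is a stable birational invariant.
    It is contained in the group $H^0(V,\cH^3)$ of classes whose residues
    vanish at all prime divisors of $V$, with equality if $V$ is proper.
  \item[(b)] There is an exact sequence
    \begin{equation*}
      H^3(V,A(2))\to H^0(V,\cH^3)\to\CH^2(V)\otimes A.
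    \end{equation*}
  \item[(c)] A generically trivial class vanishes Zariski locally, and hence
    at every point of $V$ with values in a field.
  \item[(d)] For a finite extension $k'/k$, the kernel of
    $\Hbar(V)\to\Hbar(V_{k'})$ is killed by $[k':k]$.
  \end{enumerate}
\end{remark}

Let $S$ be a smooth projective geometrically rational surface over $k$. We
denote by $\Gamma\subset\Aut\Lambda$ the image of $\Gal(\ol k/k)$.

\begin{lemma}\label{lem:birational}
  Let $\TT$ be a universal torsor over $S$ with $\TT(k)\ne\emptyset$.
  \begin{enumerate}
  \item[(i)] If $S\to S'$ is a birational morphism to a smooth projective
    surface, then $\TT$ is stably birational to a universal torsor over $S'$
    that has a $k$-point.
  \item[(ii)] If $S$ is rational over $k$, then $\TT$ is stably rational.
  \end{enumerate}
\end{lemma}

\begin{proof}
  This is well known; see \cite[\S 2.9]{CTS}. In (i), the module $\Lambda$ is
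  the direct sum of $\Pic\ol{S'}$ and a permutation module. Therefore, $\TT$
  is a torsor under a quasi-trivial torus over the pullback to $S$ of a
  universal torsor over $S'$. Such a torus is rational, and torsors under it
  are generically trivial. In (ii), the module $\Lambda$ is stably
  permutation. Hence $T$ is stably rational, and $\TT$ is birational to
  $S\times T$ by Hilbert's Theorem~90.
\end{proof}

\begin{lemma}\label{lem:unramified}
  Let $\TT$ be the universal torsor that is trivial over a point $O\in S(k)$.
  Let $\beta\in\Br S$ with $\beta(O)=0$, and let $C\subset S$ be a smooth
  connected curve. If $\gamma\in H^3(S\setminus C,A(2))$ has residue
  $\beta|_C$ along $C$, then its image in $H^3(k(\TT),A(2))$ is unramified.
\end{lemma}

\begin{proof}
  We have $\ol k[\TT]^*=\ol k{}^*$ and $\Pic\ol\TT=0$ by
  \cite[Proposition~2.1.1]{CTS}, and $\Br\ol S=0$. Hence the pullback of
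  $\beta$ to $\TT$ comes from $\Br k$. It vanishes at a $k$-point above $O$, so
  it is zero.

  Let $T^c$ be a smooth projective equivariant compactification of $T$
  \cite{CTHS}. Then $\TT^c:=\TT\times^TT^c$ is smooth and proper over $S$, with
  geometrically integral fibers. The only prime divisor of $\TT^c$ along which
  the pullback of $\gamma$ can ramify is the preimage of $C$. Its generic
  point lies in $\TT$, and the residue there is the pullback of $\beta$, which
  is zero. We conclude by Remark~\ref{rem:facts}(a).
\end{proof}

\section{Cohomology classes and anticanonical curves}\label{sec:degree1}

In this section, $S$ is a del Pezzo surface of degree $1$. We have
\begin{equation*}
  \Lambda=\ZZ K_S\oplus E,\qquad E:=K_S^\perp,
\end{equation*}
where $E$ is the negative definite root lattice of type $\mathbf{E}_8$, and
$\Gamma$ is a subgroup of its Weyl group. The $(-1)$-curves on $\ol S$ have
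the classes $-K_S+\alpha$ for the roots $\alpha\in E$. Every anticanonical
curve is geometrically integral of arithmetic genus $1$ and contains $O$ as a
smooth point.

We begin with a source of classes to which Lemma~\ref{lem:unramified} applies.

\begin{proposition}\label{prop:existence}
  Assume that $k$ is a number field, and that $\Pic S_{k_w}=\ZZ K_S$ for some
  place $w$. Let $C\subset S$ be a smooth anticanonical curve. Let
  $\beta\in\Br S$ be an $\ell$-primary class that vanishes at $O$, and at all
  closed points of $C_{k_v}$ for all places $v\ne w$. Then there is a class
  $\gamma\in H^3(S\setminus C,A(2))$ with residue $\beta|_C$ along $C$.
\end{proposition}

\begin{proof}
  Using the Kummer sequence, we lift $\beta$ to $b\in H^2(S,A(1))$. Since
  $K_S$ has degree $-1$ on $C$, we can modify $b$ by an element of
  $K_S\otimes A$ so that its image in $H^2(\ol C,A(1))=A$ is zero. By the Gysin
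  sequence
  \begin{equation*}
    H^3(S\setminus C,A(2))\to H^2(C,A(1))\to H^4(S,A(2)),
  \end{equation*}
  it suffices to prove that the image $o:=b\cup[C]$ of $b|_C$ vanishes.

  We consider the Hochschild--Serre spectral sequence of $S$. For
  $q=0,\dots,4$, the groups $H^q(\ol S,A(2))$ are
  \begin{equation*}
    A(2),\quad 0,\quad \Lambda\otimes A(1),\quad 0,\quad A.
  \end{equation*}
  By the choice of $b$, the class $o$ vanishes on $\ol S$. Hence it has an
  image
  \begin{equation*}
    o'\in H^2(k,\Lambda\otimes A(1))\subset H^2(k,T),
  \end{equation*}
  where the intersection form identifies $\Lambda\otimes A(1)$ with the
  $\ell$-primary torsion subgroup of $T(\ol k)$. If $o'=0$, then $o$ comes from
  $H^4(k,A(2))$. In this case, restriction to $O$ shows that $o=0$, because the
  Chern class $[C]$ vanishes on a point. It remains to prove that $o'=0$.

  Let $v$ be a place of $k$. By local duality
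  \cite[Chapter~I, Corollary~2.3 and Theorem~2.13]{Milne}, the pairing
  \begin{equation*}
    H^2(k_v,T)\times H^0(k_v,\Lambda)\to\Br k_v
  \end{equation*}
  has trivial left kernel. We have $H^0(k_v,\Lambda)=\Pic S_{k_v}$ because $S$
  has a rational point. Since the spectral sequence is multiplicative, the
  pairing of $o'$ with $D\in\Pic S_{k_v}$ is, up to sign, the pushforward of
  $b\cup[C]\cup[D]$ to $k_v$. This is the value of $\beta$ on the zero-cycle
  class $D|_C$. For $v\ne w$, it is zero by assumption. For $v=w$, the class
  $D|_C$ is a multiple of $O$, and the value is zero again. Thus $o'$ is
  everywhere locally trivial.

  By global duality \cite[Chapter~I, Theorem~4.20]{Milne}, the groups of
  everywhere locally trivial classes in $H^2(k,T)$ and in $H^1(k,\Lambda)$ are
  dual to each other. As $H^0(k_w,E)=0$, we have
  \begin{equation*}
    H^1(k,\Lambda)=H^0(k,E\otimes\QQ/\ZZ)\subset
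    H^0(k_w,E\otimes\QQ/\ZZ)=H^1(k_w,\Lambda).
  \end{equation*}
  So both groups are zero, and $o'=0$.
\end{proof}

For the rest of this section, we take $\ell=5$. Let $N$ be the kernel of the
intersection form $\Sym^2E\to\ZZ$.

\begin{lemma}\label{lem:lattice}
  If $\Gamma$ is a $5$-group, then $H^1(\Gamma,N\otimes\ZZ_5)=0$. In
  particular, the group $(N\otimes A)^\Gamma$ is divisible.
\end{lemma}

\begin{proof}
  Put $E_5:=E\otimes\ZZ_5$. The inverse of the intersection form is an
  invariant element of $\Sym^2E_5$ whose image in $\ZZ_5$ is the unit $8$. Hence
  $N\otimes\ZZ_5$ is a direct summand of $\Sym^2E_5$, and it suffices to treat
  the latter.

  A Sylow $5$-subgroup of the Weyl group has order $25$. We may therefore assume
  that $\Gamma$ lies in the Weyl group of a subsystem of type
  $\mathbf{A}_4+\mathbf{A}_4$. The weight lattice of $\mathbf{A}_4$ is
  $\ZZ^5/\ZZ(1,\dots,1)$, and $E$ is the kernel of
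  $\epsilon_1+u\epsilon_2$ on the sum of two copies of it, where $\epsilon_i$
  is the sum of the coordinates modulo $5$ on the $i$-th copy, and $u$ is prime
  to $5$. After tensoring with $\ZZ_5$, we can rescale the second copy to get
  $u=1$. This yields an isomorphism
  \begin{equation*}
    E_5\cong M_0/\ZZ_5f,\qquad f:=e_1+\dots+e_5-e_6-\dots-e_{10},
  \end{equation*}
  where $M$ is the permutation module with basis $e_1,\dots,e_{10}$ over
  $\ZZ_5$, and $M_0$ is the kernel of the sum of the coordinates
  $\epsilon:M\to\ZZ_5$.

  We have exact sequences
  \begin{gather*}
    0\to\Sym^2M_0\to\Sym^2M\to M\to0,\\
    0\to M_0\xrightarrow{\,f\,}\Sym^2M_0\to\Sym^2E_5\to0,
  \end{gather*}
  where $\Sym^2M\to M$ sends $mm'$ to $\epsilon(m)m'+\epsilon(m')m$. The first
  one is split by $e_i\mapsto e_i^2/2$. Since $\Sym^2M$ is a permutation module,
  it follows that $H^1(\Gamma,\Sym^2M_0)=0$. By the second sequence, it is now
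  enough to show that the composition
  \begin{equation*}
    H^2(\Gamma,M_0)\to H^2(\Gamma,M)\xrightarrow{\,f\,}H^2(\Gamma,\Sym^2M)
  \end{equation*}
  is injective. The first map is injective because $H^1(\Gamma,\ZZ_5)=0$. For
  the second, note that multiplication by $f$ has an equivariant retraction:
  send $e_ie_j$ to $0$ for $i\ne j$, and send $e_i^2$ to $e_i$ for $i\le5$ and
  to $-e_i$ for $i>5$.
\end{proof}

\begin{proposition}\label{prop:five}
  Assume that $\Gamma$ is a $5$-group, and that $S$ has a singular anticanonical
  curve defined over $k$. Let $\TT$ be a universal torsor over $S$ with
  $\TT(k)\ne\emptyset$. Then $\Hbar(\TT)$ has no element of order $5$.
\end{proposition}

\begin{proof}
  Let $V\to S$ be the torsor obtained from $\TT$ by passing to the quotient of
  $T$ with character lattice $E$. Then $\TT\to V$ is a $\Gm$-torsor, so we may
  replace $\TT$ by $V$. The group $\CH^2(\ol V)$ is the quotient of
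  $\CH^2(\ol S)=\ZZ$ by the intersection products of $E$ with $\Lambda$, which
  is zero. Hence $\CH^2(V)$ is a torsion group, and $\CH^2(V)\otimes A=0$. By
  Remark~\ref{rem:facts}(a) and (b), it suffices to prove that $H^3(V,A(2))$ is
  generated by constant classes and generically trivial classes.

  We first compute the cohomology of $\ol V$. The Leray spectral sequence of
  the torus bundle $\ol V\to\ol S$ has the terms
  \begin{equation*}
    H^i(\ol S,A(2-j))\otimes\textstyle\bigwedge^jE.
  \end{equation*}
  They vanish unless $i\in\{0,2,4\}$, and $d_2$ is, up to sign, the derivation
  that extends the inclusion $E\subset\Lambda$. The maps
  $\bigwedge^jE\to\Lambda\otimes\bigwedge^{j-1}E$ are split injective as maps
  of abelian groups. In total degree $3$, only the homology of the complex
  $\bigwedge^2E\to\Lambda\otimes E\to\ZZ$ remains, where the last map is the
  intersection form, which is surjective. We obtain $H^1(\ol V,A(2))=0$ and
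  \begin{align*}
    H^2(\ol V,A(2))&=(\Lambda/E)\otimes A(1),\\
    H^3(\ol V,A(2))&=(K_S\otimes E\otimes A)\oplus(N\otimes A).
  \end{align*}

  Let $\PP^1\to S$ be the normalization of a rational curve of class
  $d\in\Lambda$, and let $W:=V\times_S\PP^1$. The finite morphism $W\to V$
  induces Gysin maps
  \begin{equation}\label{eq:gysin}
    H^i(W,A(1))\to H^{i+2}(V,A(2)),
  \end{equation}
  whose images vanish at the generic point of $V$. These maps come from a
  morphism in the derived category of $S$, pulled back to $V$. They are
  therefore compatible with the Leray and Hochschild--Serre spectral sequences.
  Over $\ol k$, they are given in degrees $i=0,1$ by the tensor product with
  $d$, up to sign. Here $H^1(\ol W,A(1))$ is the kernel of the map
  $E\otimes A\to A$ given by intersection with $d$.

  Let $k'/k$ be the Galois extension with group $\Gamma$. We claim that every
  element of $H^3(\ol V,A(2))$ comes from a generically trivial class on
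  $V_{k'}$. We apply \eqref{eq:gysin} over $k'$ to the singular anticanonical
  curve and to the $(-1)$-curves. If $\lambda\in E$ is orthogonal to $d$, then
  the $\Gm$-torsor $\lambda_*W$ over $\PP^1_{k'}$ is trivial. So there is a unit
  of weight $\lambda$ on $W$. Its Kummer classes show that all of
  $d\otimes\lambda\otimes A$ comes from generically trivial classes. As $A$ is
  divisible, the claim follows if these elements $d\otimes\lambda$ span
  $(K_S\otimes E)\oplus N$ over $\QQ$. The anticanonical curve gives
  $K_S\otimes E$. Modulo this, the $(-1)$-curves give the products
  $\alpha\lambda\in N$ for all roots $\alpha$ and all $\lambda\perp\alpha$. A
  symmetric bilinear form that annihilates these products corresponds to an
  endomorphism of $E\otimes\QQ$ for which every root is an eigenvector. The root
  system being irreducible, this endomorphism is a scalar. Hence the products
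  span $N\otimes\QQ$, and the claim is proved.

  Now let $\xi\in H^3(V,A(2))$. Its image on $\ol V$ has components
  $\xi_1\in(K_S\otimes E\otimes A)^\Gamma$ and $\xi_2\in(N\otimes A)^\Gamma$. By
  Lemma~\ref{lem:lattice}, we can write $\xi_2=|\Gamma|\cdot\xi_2'$ with
  $\xi_2'$ invariant. We lift $\xi_2'$ to a generically trivial class on
  $V_{k'}$ and subtract its corestriction from $\xi$. Thus we may assume that
  $\xi_2=0$.

  From now on, let $W$ be given by the singular anticanonical curve over $k$.
  Then the Gysin maps are isomorphisms
  \begin{equation*}
    H^0(\ol W,A(1))\to H^2(\ol V,A(2)),\qquad
    H^1(\ol W,A(1))\to K_S\otimes E\otimes A.
  \end{equation*}
  So $\xi_1$ is the image of an invariant class $\eta$ on $\ol W$. In the
  Hochschild--Serre spectral sequences, $d_2(\xi_1)$ vanishes because $\xi_1$
  comes from $V$. By the first isomorphism, $d_2(\eta)$ vanishes as well. Hence
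  $\eta$ lifts to $H^1(W,A(1))$. Subtracting the image of a lift, we may assume
  that $\xi$ vanishes on $\ol V$.

  Then $\xi$ has an image in $H^1(k,H^2(\ol V,A(2)))$. Using the first
  isomorphism once more, we can make it zero by subtracting the image under
  \eqref{eq:gysin} of a class from $H^1(k,A(1))$. Since $H^1(\ol V,A(2))=0$,
  what is left comes from $H^3(k,A(2))$.
\end{proof}

\section{Reduction of universal torsors}\label{sec:reduction}

Let $K$ be a finite extension of $\QQ_p$ with ring of integers $R$ and residue
field $\kappa$, where $p\ne\ell$. Let $\UU$ be a smooth separated $R$-scheme
whose generic fiber is a smooth projective geometrically rational surface $S$,
and whose special fiber $U$ is geometrically integral. We do not assume that
$U$ is proper. The divisor $U$ defines a residue map
\begin{equation*}
  \partial_U:H^3(K(S),A(2))\to H^2(\kappa(U),A(1))\subset\Br\kappa(U).
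\end{equation*}
The following result restricts the residues of classes that die on a universal
torsor. Its proof uses fixed points of tame inertia, in the manner of
Edixhoven's description of N\'eron models \cite{Edixhoven}.

\begin{proposition}\label{prop:reduction}
  Let $O\in\UU(R)$, and let $\TT$ be the universal torsor over $S$ that is
  trivial over $O$. Assume the following two conditions:
  \begin{enumerate}
  \item[(i)] The group $\Gamma$ is an $\ell$-group.
  \item[(ii)] There is a class $\chi\in H^1(U,\ZZ/\ell)$ whose covering $U'\to U$
    is geometrically connected, geometrically simply connected, and has a
    $\kappa$-point $O'$ above the reduction of $O$.
  \end{enumerate}
  If $\gamma\in H^3(K(S),A(2))$ vanishes over $K(\TT)$, then
  \begin{equation*}
    \partial_U\gamma=\alpha+(\chi,f)
  \end{equation*}
  for some $\alpha\in\Br U$ and some $f\in\kappa(U)^*$.
\end{proposition}

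\begin{proof}
  Let $K'/K$ be the Galois extension with group $\Gamma$. We denote by $R'$,
  $\kappa'$ and $I\subset\Gamma$ its ring of integers, residue field and inertia
  group. The scheme $\UU_{R'}$ is regular, and its special fiber is an integral
  principal divisor. Hence its Picard group is $\Lambda$, and its group of units
  is $(R')^*$. So each element of $\Lambda$ is represented by a line bundle on
  $\UU_{R'}$ with a trivialization along $O$, uniquely up to unique isomorphism.

  Let $T'$ be the split torus over $R'$ with character lattice $\Lambda$. These
  line bundles define a $T'$-torsor $\cP$ over $\UU_{R'}$ with an $R'$-point $e$
  above $O$. By the uniqueness, the semilinear actions of $\Gamma$ on $\UU_{R'}$
  and on $T'$ lift to an action on $\cP$ that fixes $e$. For the same reason,
  the generic fiber of $\cP$ is $\TT_{K'}$ with its Galois action.

  The group $I$ acts $\kappa'$-linearly on $\cP_{\kappa'}$ and on $T'_{\kappa'}$,
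  and trivially on $U_{\kappa'}$. Using the action of $\Gamma/I$, we descend the
  fixed schemes $(\cP_{\kappa'})^I$ and $(T'_{\kappa'})^I$ to a scheme $Z$ over $U$
  and a group $D$ over $\kappa$. The group $D$ is of multiplicative type, and its
  character module is the module of coinvariants $\Lambda_I$. It is smooth
  because the torsion in $\Lambda_I$ is $\ell$-primary.

  We claim that $Z\to U$ is a $D$-torsor. This can be checked over $\kappa'$. A
  local section of $\cP_{\kappa'}$ defines a morphism from an open subset of
  $U_{\kappa'}$ to the group scheme $Z^1(I,T'_{\kappa'})$ of cocycles. The
  coboundaries form a subtorus $B^1$ of this group of multiplicative type. The
  quotient is killed by $|I|$, and hence finite and \'etale, so that $B^1$ is open
  and closed. Locally, $Z_{\kappa'}$ is the pullback of the $D_{\kappa'}$-torsor
  $T'_{\kappa'}\to B^1$. Therefore, $Z$ is a $D$-torsor over an open and closed
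  subset of $U$. This subset is not empty since $Z$ contains the reduction $e_0$
  of $e$. The claim follows.

  Let $D^\circ$ be the identity component of $D$. By (ii), the finite \'etale
  covering $(Z\times_UU')/D^\circ$ of $U'$ is geometrically trivial. Its connected
  component through the $\kappa$-point $(e_0,O')$ thus maps isomorphically to
  $U'$. The preimage $Z'\subset Z\times_UU'$ of this component is a
  $D^\circ$-torsor over $U'$, which gives back $Z\times_UU'$ by extension of
  structure group. We put $F_0:=\kappa(Z')$.

  Next we show that $\partial_U\gamma$ vanishes over $F_0$. Choose a complete
  discrete valuation ring $R_F\supset R$ with the same uniformizer as $R$ and
  with residue field $F_0$, and let $F$ be its field of fractions. Then
  $B:=R_F\otimes_RR'$ is a complete discrete valuation ring with residue field
  $F_0\otimes_\kappa\kappa'$. The generic point of $Z'$ defines an element of
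  \begin{equation*}
    Z(F_0)=\cP(F_0\otimes_\kappa\kappa')^\Gamma.
  \end{equation*}
  We lift it modulo successive powers of the maximal ideal of $B$. As $\cP$ is
  smooth, the lifts at each step form a torsor under an $\FF_p$-vector space with
  a compatible action of $\Gamma$. Since $p$ does not divide $|\Gamma|$, there is
  an invariant lift. We obtain a point in $\cP(B)^\Gamma$, and hence a point
  $z\in\TT(F)$.

  The image of $z$ in $S(F)$ extends to an $R_F$-point of $\UU$ that sends the
  closed point to the generic point of $U$. So it defines an embedding
  $K(S)\subset F$ of discretely valued fields with ramification index $1$. Now
  $\gamma$ is defined on a dense open subset of $S$, and its pullback to the
  preimage of this subset in $\TT$ is generically trivial. By
  Remark~\ref{rem:facts}(c), this pullback vanishes at $z$. Thus $\gamma$
  vanishes over $F$, and $\partial_U\gamma$ vanishes over $F_0$.

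  Finally, let $F_1:=\kappa(U')$, and let $M$ be the character lattice of
  $D^\circ$, that is, $\Lambda_I$ modulo torsion. The generic fiber of
  $Z'\to U'$ is a torsor under a torus. Over a separable closure of $F_1$, it
  has trivial Picard group, and its units modulo constants are $M$. By the
  Hochschild--Serre spectral sequence, the kernel of $\Br F_1\to\Br F_0$
  therefore consists of the classes $c\cup[Z']$ with $c\in H^1(F_1,M)$; see
  \cite[\S 1.4]{CTS} for the description of the boundary map as a cup product.
  We have $H^1(F_1,M)=H^1(\kappa,M)$ because $M$ is a lattice and $\kappa$ is
  algebraically closed in $F_1$. Moreover,
  $H^1(\kappa,\Lambda_I)\to H^1(\kappa,M)$ is surjective because $\kappa$ has
  cohomological dimension $1$. Hence there is a class
  $c\in H^1(\kappa,\Lambda_I)$ such that $\partial_U\gamma$ and
  \begin{equation*}
    \alpha:=c\cup[Z]\in H^2(U,\Gm)=\Br U
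  \end{equation*}
  agree over $F_1$. Their difference is split by the cyclic extension
  $F_1/\kappa(U)$, and is therefore of the form $(\chi,f)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We start with the large primes.

\begin{theorem}\label{thm:vanishing}
  Let $S$ be a smooth projective geometrically rational surface over a field
  $k$ of characteristic zero, and let $\TT$ be a universal torsor over $S$ with
  $\TT(k)\ne\emptyset$. Then $\Hbar(\TT)$ has no element of prime order
  $\ell\ge5$.
\end{theorem}

\begin{proof}
  By Remark~\ref{rem:facts}(d), we may replace $k$ by any finite extension of
  degree prime to $\ell$. So we may assume that $\Gamma$ is an $\ell$-group. By
  Lemma~\ref{lem:birational}(i), we may then assume that $S$ is minimal. If
  $K_S^2\ge5$, then $S$ is rational because it has a rational point
  \cite[\S 4]{Isk96}, and Lemma~\ref{lem:birational}(ii) applies.

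  Let $K_S^2\le4$. By \cite{Isk79}, $S$ is a relatively minimal conic bundle or
  a del Pezzo surface of Picard rank $1$. In the first case, there is a singular
  geometric fiber, and some element of $\Gamma$ exchanges its two components.
  This is impossible since $|\Gamma|$ is odd. In the second case, the
  $\ell$-group $\Gamma$ acts on the lattice $K_S^\perp$ without nonzero
  invariants. Hence $\ell-1$ divides its rank $9-K_S^2\in\{5,6,7,8\}$. The case
  $\ell=7$ and $K_S^2=3$ does not occur, because the order of the Weyl group of
  $\mathbf{E}_6$ is prime to $7$. So $\ell=5$ and $K_S^2=1$.

  The discriminant of the anticanonical pencil is a nonzero binary form of degree
  $12$, and thus has an irreducible factor of degree prime to $5$. After the
  corresponding extension of $k$, we can apply Proposition~\ref{prop:five}.
\end{proof}

From now on, let $\ell\in\{2,3\}$. Let $p$ be a prime with $p\equiv1\bmod 3$ if
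$\ell=3$, and $p\equiv1\bmod 8$ if $\ell=2$. Let $L\subset\QQ(\zeta_p)$ be the
subfield of degree $\ell$ over $\QQ$. It is totally real, totally ramified at
$p$, and unramified at all other primes. We choose an algebraic integer
$\theta\in L$ that is a uniformizer at the prime above $p$, and an integer $a$
that is not an $\ell$-th power modulo $p$.

Let $S$ be the surface over $\QQ$ in $\PP(1,1,2,3)$, with coordinates $s,t,x,y$,
that is defined by
\begin{equation}\label{eq:surface}
  \begin{aligned}
    y(y+h)&=N_{L/\QQ}(x+\theta t^2), &\quad h&:=as^3+t^3, &\quad&\text{if $\ell=3$},\\
    x(x^2+h)&=N_{L/\QQ}(y+\theta t^3), &\quad h&:=as^4+t^4, &\quad&\text{if $\ell=2$}.
  \end{aligned}
\end{equation}
For $\ell=3$, $p=7$ and $a=2$, this includes \eqref{eq:example}, since
$x^3-7x+7$ is an Eisenstein polynomial of discriminant $49$. The same equation
defines a flat projective scheme $\cS$ over $\ZZ_p$ with the section
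$O=(0:0:1:1)$. The sheaf $\OO(1)$ is invertible on $\cS$. The special fiber $S_0$
is given by $y(y+h)=x^3$ or $x(x^2+h)=y^2$, respectively.

We also consider the smooth del Pezzo surface $Y$ of degree $\ell$ over $\FF_p$
and the morphism $\phi:Y\to S_0$ that are defined by
\begin{equation*}
  \begin{aligned}
    Y&=\{z^3+w^3+h=0\}\subset\PP^3, & \phi&=(s:t:-zw:z^3), &&\text{if $\ell=3$},\\
    Y&=\{w^2=z^4+h\}\subset\PP(1,1,1,2), & \phi&=(s:t:z^2:zw), &&\text{if $\ell=2$}.
  \end{aligned}
\end{equation*}
Comparing homogeneous coordinate rings, we see that $\phi$ is the quotient by the
action $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$ of $\mu_\ell$, and that
$\phi^*\OO(1)=-K_Y$. The action is free outside the finite set $z=w=0$. Hence
$S_0$ is normal and geometrically integral, the complement $U\subset S_0$ of the
finite set $x=y=h=0$ is smooth, and $U':=\phi^{-1}(U)\to U$ is a cyclic \'etale
covering of degree $\ell$.

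\begin{lemma}\label{lem:picard}
  The surfaces $Y$ and $S$ have the following properties.
  \begin{enumerate}
  \item[(i)] We have $\Pic Y_\kappa=\ZZ K_Y$ for every finite extension
    $\kappa/\FF_p$ of degree prime to $\ell$.
  \item[(ii)] $S$ is a smooth del Pezzo surface of degree $1$ with
    $\Pic S_{\QQ_p}=\ZZ K_S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Y_1$ be the Fermat surface obtained from $Y$ by replacing $a$ with $1$.
  All its $(-1)$-curves are defined over $\FF_p$. For $\ell=3$, this holds since
  $\mu_3\subset\FF_p$. For $\ell=2$, the bitangents of $s^4+t^4+z^4=0$ are the
  $12$ lines on which the ratio of two coordinates is a primitive eighth root of
  unity, and the $16$ lines $s+\zeta t+\zeta'z=0$ with $\zeta,\zeta'\in\mu_4$. The
  quartic form restricts to a square on the former, and to twice a square on the
  latter. Both $\mu_8$ and $\sqrt2$ lie in $\FF_p$.

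  Put $n:=\deg h$. The surface $Y$ is the twist of $Y_1$ by the substitution
  $s\mapsto a^{1/n}s$. Since $a$ is not an $\ell$-th power in $\kappa$, the
  Frobenius of $\kappa$ acts on the geometric Picard group like a generator of
  the group $\mu_n$ of automorphisms that multiply $s$. The quotient $Y_1/\mu_n$
  is $\PP^2$ or $\PP(1,1,2)$, so the invariants have rank $1$. As $K_Y^2=\ell$
  is squarefree, (i) follows.

  The minimal polynomial of $\theta$ is an Eisenstein polynomial at $p$. At a
  point of $S_0$ with $x=y=h=0$, we have $t\ne0$, and the equation of $\cS$ is
  congruent to $p$ times a unit modulo the square of the maximal ideal. Thus
  $\cS$ is regular at all its closed points. In particular, $S$ is a smooth
  sextic in $\PP(1,1,2,3)$, that is, a del Pezzo surface of degree $1$.

  Let $D\in\Pic S_{\QQ_p}$ be orthogonal to $K_S$. We extend it to a line bundle
  on the regular scheme $\cS$, restrict to $S_0$, and pull back to $Y$. This
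  multiplies intersection numbers by $\ell$. The result is orthogonal to $K_Y$,
  and hence zero by (i). Therefore, $D^2=0$. Since $K_S^\perp$ is negative
  definite, we get $D=0$, which proves (ii).
\end{proof}

Let $C\subset S$ be the anticanonical curve $s=0$. Its reduction $C_0$ is the
elliptic curve $y^2+y=x^3$ or $y^2=x^3+x$, which is contained in $U$. So the
closure of $C_{\QQ_p}$ in $\cS$ is smooth over $\ZZ_p$. We put
\begin{equation*}
  g:=y/t^3\quad\text{if $\ell=3$},\qquad g:=x/t^2\quad\text{if $\ell=2$}.
\end{equation*}
After fixing a generator of $\Gal(L/\QQ)$, we let $\beta:=(L/\QQ,g)$ be the class
of the resulting cyclic algebra over $\QQ(S)$.

\begin{lemma}\label{lem:beta}
  The class $\beta$ lies in $\Br S$. It vanishes at $O$, and at all closed points
  of $C_{\QQ_v}$ for all places $v\ne p$.
\end{lemma}

\begin{proof}
  By \eqref{eq:surface}, the numerator of $g$ vanishes along $\ell$ curves that
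  are defined over $L$ and permuted transitively by $\Gal(L/\QQ)$. Its
  denominator is $t^\ell$. Hence $\divisor g$ is a norm from $S_L$, and
  $\beta\in\Br S$.

  Put $r:=4-\ell$ and $g':=g^r+h/t^{\deg h}$. Equation \eqref{eq:surface} says
  that $gg'$ is a norm from $L(S)$. Therefore,
  \begin{equation*}
    (r+1)\beta=(L/\QQ,g^r/g').
  \end{equation*}
  The function $g^r/g'$ equals $y/(y+h)$ or $x^2/(x^2+h)$, and takes the value
  $1$ at $O$. As $r+1$ is prime to $\ell$, we get $\beta(O)=0$.

  Let $v\ne p$, and let $P\ne O$ be a closed point of $C_{\QQ_v}$ with residue
  field $F$. If $L\otimes F$ is not a field, then $\beta$ vanishes on $S_F$; this
  includes the case that $v$ is real. Otherwise, $L\otimes F$ is the unramified
  extension of degree $\ell$ of $F$. We have $s=0$ and $t\ne0$ at $P$, so that
  $g(P)(g(P)^r+1)$ is a nonzero norm from $L\otimes F$. Its valuation is thus
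  divisible by $\ell$. If $g(P)$ has valuation $m\ne0$, then this valuation is $m$
  or $(r+1)m$. In any case, the valuation of $g(P)$ is divisible by $\ell$, and
  $\beta(P)=0$.
\end{proof}

\begin{theorem}\label{thm:examples}
  Let $S$ be the surface \eqref{eq:surface}, and let $\TT$ be the universal torsor
  over $S$ that is trivial over $O$. Then $\Hbar(\TT_k)$ has an element of order
  $\ell$ for every subfield $k\subset\QQ_p$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:picard} and~\ref{lem:beta}, the hypotheses of
  Proposition~\ref{prop:existence} hold over $\QQ$ with $w=p$. We obtain a class
  $\gamma\in H^3(S\setminus C,A(2))$ with residue $\beta|_C$. By
  Lemma~\ref{lem:unramified}, its image in $H^3(k(\TT),A(2))$ is unramified. Its
  order is a power of $\ell$, so we only have to show that it is not constant.

  Choose a finite extension $K/\QQ_p$ of degree prime to $\ell$ over which the
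  Galois action on $\Lambda$ factors through an $\ell$-group. Since
  $H^3(K,\QQ/\ZZ(2))=0$, it suffices to prove that $\gamma$ is nonzero over
  $K(\TT)$. Suppose that it is zero.

  Let $R$ and $\kappa$ be as in Section~\ref{sec:reduction}. We now regard $S_0$,
  $U$, $U'$, $Y$ and $C_0$ as varieties over $\kappa$. Let $\UU\subset\cS_R$ be the
  complement of $S_0\setminus U$, and let $\chi$ be a character of the covering
  $U'\to U$. The surface $U'$ is geometrically simply connected, being the
  complement of finitely many points in a smooth projective geometrically
  rational surface. It contains the point $(0:0:1:-1)$ or $(0:0:1:1)$ above $O$.
  Hence Proposition~\ref{prop:reduction} gives
  \begin{equation}\label{eq:residue}
    \partial_U\gamma=\alpha+(\chi,f),\qquad\alpha\in\Br U,\quad f\in\kappa(U)^*.
  \end{equation}

  We compare the residues of both sides along curves in $U$. On $\UU$, the class
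  $\gamma$ can ramify only along $U$ and along the closure of $C_K$. These two
  regular divisors meet transversally in $C_0$. The residue maps form a complex
  \cite[Proposition~1.7]{Kato}. Therefore, $\partial_U\gamma$ is unramified on
  $U\setminus C_0$, and its residue along $C_0$ agrees up to sign with the residue
  of $\beta|_{C_K}$ along $C_0$.

  To compute the latter, write $L\otimes\QQ_p=\QQ_p(\varpi^{1/\ell})$ for a
  uniformizer $\varpi$ of $\QQ_p$. Over $K$, the class $\beta$ is then the symbol
  $(\varpi,g)$ for a suitable primitive $\ell$-th root of unity. The valuation of
  $\varpi$ in $K$ is prime to $\ell$, and $g$ is a unit at the generic point of
  $C_0$. On the other hand, $\chi$ is given by extracting an $\ell$-th root of
  $g$, because $\phi^*g=(z/t)^\ell$. So the residue of $\partial_U\gamma$ along
  $C_0$ is $m\cdot\chi|_{C_0}$ for an integer $m$ prime to $\ell$.

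  Replacing $f$ by its inverse if the sign conventions require it, we deduce from
  \eqref{eq:residue} that the Weil divisor
  \begin{equation*}
    \Delta:=mC_0-\divisor f=\sum_Bn_BB
  \end{equation*}
  on $S_0$ satisfies $n_B\cdot\chi|_{\kappa(B)}=0$ for every prime divisor $B$. If
  $n_B$ is prime to $\ell$, then the covering $\phi$ splits over the generic point
  of $B$, and $B$ is the birational image of a curve $B'\subset Y$. The degree of
  $B$ with respect to $\OO(1)$ is then $-K_Y\cdot B'$, which is divisible by
  $\ell$ according to Lemma~\ref{lem:picard}(i). Consequently, $\ell$ divides the
  degree of $\Delta$. But this degree is $m$, since $C_0$ has degree $1$ and
  $\divisor f$ has degree $0$. This contradiction completes the proof.
\end{proof}

\begin{cor}\label{cor:fg}
  Let $k$ be a finitely generated extension of $\QQ$, and let $\ell\in\{2,3\}$.
  Then there is a del Pezzo surface of degree $1$ and Picard rank $1$ over $k$
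  such that $\Hbar(\TT)$ has an element of order $\ell$, where $\TT$ is the
  universal torsor that is trivial over $O$.
\end{cor}

\begin{proof}
  The finitely generated field $k(\zeta_{24})$ embeds into $\QQ_p$ for infinitely
  many primes $p$ \cite{Cassels}. Any such $p>3$ satisfies $p\equiv1\bmod24$.
  Theorem~\ref{thm:examples} and Lemma~\ref{lem:picard}(ii) show that the base
  change to $k$ of the surface \eqref{eq:surface} for this $p$ has the required
  properties.
\end{proof}

\end{document}
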